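\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimizing the number of odd cycles between Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bennett, Dudek, Lidick\'y and Pikhurko found the minimum density of $C_5$ in graphs of edge density $p=1-1/k$ and conjectured an optimal construction for all other $p$. We prove that their construction is optimal for every sufficiently long odd cycle and every $p$. For $C_5$, and for all longer odd cycles, we prove that it is optimal whenever $1/(1-p)$ is within an absolute constant $c>0$ of an integer $r\ge3$. In both cases we describe the almost extremal graphs. The conjecture for $C_5$ remains open at the other densities. The proofs use no computer.
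\end{abstract}

\section{Introduction}

By the Erd\H{o}s--Stone theorem, a large graph of edge density above $1-1/(\chi(H)-1)$ contains a copy of $H$. We ask how many copies are forced. Let $d_H(G)$ be the number of unlabeled, not necessarily induced, copies of $H$ in $G$, divided by $|V(G)|^{|V(H)|}$. Let $d_H(p)$ be the least possible limit of $d_H(G)$ along graphs of growing order whose edge density tends to $p$.

For cliques the answer is known. The values at the \emph{Tur\'an densities} $p=1-1/k$ go back to Goodman~\cite{Goo} and Moon and Moser~\cite{MM}. Lov\'asz and Simonovits~\cite{LS} treated short intervals above these densities. Razborov~\cite{Raz08}, Nikiforov~\cite{Nik} and Reiher~\cite{Rei} settled all $p$ for $K_3$, $K_4$ and all cliques, respectively.

For odd cycles we have $d_{C_m}(p)=0$ when $p\le1/2$. Bennett, Dudek, Lidick\'y and Pikhurko~\cite{BDLP} determined $d_{C_5}(1-1/k)$ for $k\ge3$. Im, Kim and Yang~\cite{IKY} recently proved that $2m\,d_{C_m}(p)\ge p^m-p(1-p)^{m-1}$ for all odd $m$ and $p\ge2/3$, and announced the same bound for $1/2<p<2/3$. See Kim~\cite{Kim} for other graphs. For $2/3\le p<1$ this bound is attained only at the Tur\'an densities. To our knowledge, $d_{C_m}(p)$ was not known for any odd $m\ge5$ at any $p\in(1/2,1)$ other than a Tur\'an density.

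The following construction is from~\cite[Section~4]{BDLP}. Let $k=\lfloor1/(1-p)\rfloor$. Join $k-1$ independent sets of size $xn$ completely to each other and to an almost regular bipartite graph of order $yn$ and density $\rho$, where
\begin{equation}\label{eq:P}
x,y\ge0,\quad 0\le\rho\le\tfrac12,\quad (k-1)x+y=1,\quad (k-1)x^2+(1-\rho)y^2=1-p .
\end{equation}
Let $\lambda_\pm$ be the eigenvalues of $\left(\begin{smallmatrix}(k-2)x&y\\(k-1)x&\rho y\end{smallmatrix}\right)$, and define
\[
f_m(p)=\frac1{2m}\min\left\{\lambda_+^m+\lambda_-^m-(k-2)x^m-(\rho y)^m\right\},
\]
where the minimum is over the solutions of~\eqref{eq:P}. This is the least $C_m$-density given by the construction. It is conjectured in~\cite{BDLP} that $d_{C_5}(p)=f_5(p)$ for all $p$. The same construction is the conjectured optimum for odd cycles in the numerical study~\cite{KBLY}. Our main result is the following.

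\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $m\ge5$ be odd and let $1/2<p<1$. Suppose that
\begin{enumerate}
\item[(i)] $m\ge1/c$, or
\item[(ii)] $\left|\frac1{1-p}-r\right|\le c$ for some integer $r\ge3$.
\end{enumerate}
Then $d_{C_m}(p)=f_m(p)$.
\end{theorem}

Part~(i) determines the whole function $d_{C_m}$ for all but finitely many odd cycles. Part~(ii) proves the conjecture of~\cite{BDLP} on a fixed positive proportion of every interval between consecutive Tur\'an densities. In the same range we confirm the description of almost extremal graphs proposed there.

\begin{theorem}\label{thm:stab}
Let $m$ and $p$ be as in Theorem~\ref{thm:main}. For every $\delta>0$ there is $\varepsilon>0$ such that the following holds. Let $G$ have order $n\ge1/\varepsilon$, edge density within $\varepsilon$ of $p$, and $d_{C_m}(G)\le f_m(p)+\varepsilon$. Then, for some $(x,y,\rho)$ attaining $f_m(p)$, we can change at most $\delta n^2$ adjacencies of $G$ to obtain the join of $k-1$ independent sets of size $\lfloor xn\rfloor$ with a $C_m$-free graph in which all but $\delta n$ vertices have degree $(\rho y\pm\delta)n$.
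\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. Section~\ref{sec:rem} states what remains open.

\section{Proof of the main theorem}\label{sec:main}

We use graphons~\cite{Lov}. Here a graphon is a symmetric measurable function $W:\Omega^2\to[0,1]$ on an atomless standard measure space of finite measure $N$. Its density is $N^{-2}\iint W$. We identify $W$ with its integral operator and write
\[
W_u=W(u,\cdot),\qquad W^j(u,v)=\ip{W_u}{W^{j-2}W_v},\qquad d=W1,\qquad U=1-W .
\]
The restriction of $W$ to a set $Z$ is $W[Z]$, and the measure of $Z$ is $|Z|$. The number $d_{C_m}(p)$ is the minimum of $\tr W^m/(2mN^m)$ over graphons of density $p$. A graphon attaining it is \emph{extremal}.

\subsection{Upper bound}

Call $W$ \emph{standard} if it is the join of $k-1$ independent sets of equal measure with a regular graphon $W[Y]$ of density $\rho\le1/2$ satisfying $\tr W[Y]^m=0$. Take $N=1$, and let the parts have measures $x$ and $y$. The spectrum consists of $\lambda_\pm$, of $-x$ with multiplicity $k-2$, and of the spectrum of $W[Y]$ with one copy of $\rho y$ removed. Hence $\tr W^m$ is the expression minimized in $f_m(p)$, and $d_{C_m}(p)\le f_m(p)$.

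From now on we normalize the measure so that $U$ has average degree $1$. Thus
\[
N=\frac1{1-p}=k+\beta\quad(0\le\beta<1),\qquad P=N-1,\qquad \xi=U1-1=P-d,
\]
and $\int\xi=0$. Parts of measures $1,\dots,1,1+\beta$ with inner degree $\beta$ in $Y$ give a regular standard graphon. So every extremal $W$ satisfies
\begin{equation}\label{eq:ub}
\tr W^m\le P^m-(k-1)-\beta^m .
\end{equation}

\subsection{Lower bound}

Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:graphon}
There is $c>0$ such that, under the hypotheses of Theorem~\ref{thm:main}, every extremal graphon is standard.
\end{theorem}

The plan is to split an extremal graphon into completely joined pieces of density at most $1/2$, and then to optimize such joins exactly.

\subsubsection{Preliminaries}

We quote one result on odd cycles. For $m=5$ it also follows from~\cite[Theorems~1 and~2]{BDLP}.

\begin{theorem}[{\cite[Theorem 1.1]{IKY}}]\label{thm:IKY}
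For odd $m\ge3$ and an integer $r\ge3$, the balanced complete $r$-partite graphon is, up to equivalence, the only extremal graphon of density $1-1/r$.
\end{theorem}

So we may assume that $0<\beta<1$. The next lemma is a form of Razborov's differential method~\cite{Raz07}.

\begin{lemma}\label{lem:kkt}
Let $W$ be extremal. After changes on null sets, there is a real $\theta$ such that every row $W_u$ minimizes
\[
Q(f)=\ip f{W^{m-2}f}-2\theta\ip f1
\]
over all measurable $f:\Omega\to[0,1]$, and for all $u,v$,
\begin{equation}\label{eq:E}
W^{m-1}(u,v)<\theta\ \Rightarrow\ W(u,v)=1,\qquad W^{m-1}(u,v)>\theta\ \Rightarrow\ W(u,v)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Given a set $Z$ and a function $f$, multiply the measure on $Z$ by $1-t$ and add an independent set of measure $t|Z|$ whose points have row $f$. At $t=0$ the derivatives of $\iint W$ and $\tr W^m$ are
\[
2\int_Z\big(\ip f1-d(u)\big)\,du\qquad\text{and}\qquad m\int_Z\big(\ip f{W^{m-2}f}-W^m(u,u)\big)\,du .
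\]
Finitely many such changes can be made at once, and both quantities are polynomials in the parameters. Consider the convex cone generated by these pairs of derivatives. The choices $f=0$ and $f=1$ give first coordinates of both signs. The cone contains no $(0,-s)$ with $s>0$, since we could then correct the $O(t^2)$ error in $\iint W$ using $f=0$ or $f=1$ and contradict extremality. So the cone lies in a half-plane $\{(s_1,s_2):s_2\ge m\theta s_1\}$.

This says that $\int_Z(Q(f)-Q(W_u))\,du\ge0$ for all $Z$ and $f$. Using a countable dense set of functions $f$, we see that almost every row minimizes $Q$. Delete the other points. Differentiating $Q$ at $W_u$ gives~\eqref{eq:E} for almost every $v$. We redefine $W$ on the exceptional pairs, which changes each row only on a null set.
\end{proof}

Let $\lambda\ge P$ be the largest eigenvalue of $W$, with eigenfunction $\phi=W\phi/\lambda\ge0$ normalized by $\int\phi^2=N$. Write $W=\frac\lambda N\phi\otimes\phi-S$, and let $\mu_i$ be the eigenvalues of $S$. From $\iint W(u,v)^2\le NP$ and~\eqref{eq:ub} we get
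\begin{equation}\label{eq:mu}
\sum_i\mu_i^2\le NP-\lambda^2\le P,\qquad \sum_i\mu_i^m\ge k-1+\beta^m .
\end{equation}

\subsubsection{Optimizing joins}

A set $Z$ of positive measure is \emph{joined} if $W=1$ almost everywhere on $Z\times(\Omega\setminus Z)$. It is \emph{light} if, in addition, $W[Z]$ has density at most $1/2$. The replacement used in part~(a) below comes from the first stability proof in~\cite{BDLP}.

\begin{lemma}\label{lem:join}
Let $W$ be extremal.
\begin{enumerate}
\item[(a)] If $Z$ is light, then $W[Z]$ is regular and $\tr W[Z]^m=0$. If its density equals $1/2$, then $Z$ is a union of two light independent sets.
\item[(b)] Let $Z_1,Z_2$ be disjoint light sets of density below $1/2$. If $Z_2$ is not independent, then $Z_1$ is independent and $|Z_1|\le|Z_2|$.
\item[(c)] If $\Omega$ is a finite disjoint union of light sets and $|\xi|\le1/(4N)$, then $W$ is standard.
\end{enumerate}
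\end{lemma}

\begin{proof}
For a joined set $Z$ put $w_j=\ip1{W[Z]^j1}$. Cutting cycles into arcs inside and outside $Z$ shows that $\tr W^m-\tr W[Z]^m$ is a polynomial in $w_0,w_1,\dots$. Its coefficients are nonnegative and do not depend on $W[Z]$. If $|Z|<N$, then $w_3w_0^{(m-5)/2}$ has a positive coefficient. By the Blakley--Roy inequality~\cite{BR}, $w_j\ge w_0(w_1/w_0)^j$, with equality for regular graphons. For $j=3$ equality forces regularity, by Jensen's inequality applied to $w_3=\iint W[Z](u,v)\,d_Z(u)d_Z(v)$, where $d_Z=W[Z]1$.

(a) We have $|Z|<N$ because $p>1/2$. Replacing $W[Z]$ by a regular bipartite graphon of the same density proves the first assertion. At density $1/2$ the eigenvalues other than the top one have squares summing to at most $|Z|^2/4$ and $m$-th powers summing to $-(|Z|/2)^m$. So one of them is $-|Z|/2$, and $W[Z]$ is balanced complete bipartite.

(b) Let $Z=Z_1\cup Z_2$ and rescale so that $|Z|=1$. Let the two sets have measures $\frac12\mp s$ and inner degrees $b\mp t$. Here $b>0$ and $s\ge0$, and we take $t\ge0$ if $s=0$. On functions constant on both sets, $W[Z]$ has eigenvalues $\lambda_\pm=b\pm\sqrt{1/4-s^2+t^2}$, with $\lambda_+\ge-\lambda_->0$. For some $q\in[0,1]$ we have
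\begin{gather*}
w_j=q\lambda_+^j+(1-q)\lambda_-^j,\qquad w_1=\tfrac12+b-(s^2-t^2)-(s-t)^2,\\
\tr W[Z]^m=\lambda_+^m+\lambda_-^m-(b-t)^m-(b+t)^m .
\end{gather*}
The derivative of $w_j/w_1$ in $q$ has the sign of $\lambda_+\lambda_-(\lambda_+^{j-1}-\lambda_-^{j-1})\le0$.

Suppose that some join of two regular bipartite graphons has parameters $(b,s',t')$ with
\[
s'^2-t'^2=s^2-t^2,\qquad |s'-t'|\le|s-t|,\qquad |t'|\ge|t|,
\]
where at least one inequality is strict. It has the same $\lambda_\pm$ and has $w_1'\ge w_1$, so $w_j'/w_1'\le w_j/w_1$. Multiply it by $w_1/w_1'$. The result has the density of $W[Z]$, no larger $w_j$, and a strictly smaller $m$-th trace. This contradicts extremality.

If $t<0$, then $(s',t')=(s,-t)$ is such a choice. If $t\ge0$ and $b-t>0$, we obtain one by increasing $t$ slightly and keeping $s^2-t^2$ fixed. Hence $t=b$, which proves~(b).

(c) By~(a) we may assume that all the sets have density below $1/2$. The union of two light independent sets is light, hence regular, so they have equal measure. Not all the sets are independent, as $\beta\ne0$. By~(b), $\Omega$ consists of $j$ independent sets of measure $x$ and a set $Y$ of measure $y\ge x$ with inner degree $b_Y\in(0,y/2)$. From $N=\iint U\ge jx^2+y^2/2\ge N^2/(j+2)$ we get $j\ge k-1$.

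Suppose that $j\ge k$. The $U$-degrees $x$ and $y-b_Y$ are at least $1-1/(4N)$, and $N<k+1$, so $b_Y\le1/2\le x$. Also
\[
\frac{N^2}{j+1}<N=\iint U=\frac{N^2}{j+1}+\frac j{j+1}(y-x)^2-yb_Y,
\]
so $y-x>b_Y$. Let $Z$ be the union of $Y$ and one independent set, rescaled to measure $1$. It is not regular, so $w_1>1/2$ by~(a). In the notation of~(b) we have $s>t=b_Y/2$. Hence $b':=2w_1-1<b_Y\le\min(x,y/2)\le1/3$.

Replace $W[Z]$ by the join of an independent set of measure $1-w_1$ with a bipartite graphon of measure $w_1$ that is regular of degree $b'$. This join is regular of degree $w_1$, so no $w_j$ increases. Put $F(z,b)=z^m-(z-b)^m-b^m$. The $m$-th trace changes from $F(\lambda_+,b_Y)$ to $F(w_1,b')$. We have $w_1\le\lambda_+$, and $b_Y\le\lambda_+/2$ because $\lambda_+(\lambda_+-b_Y)=xy\ge2b_Y^2$. Therefore $F(w_1,b')\le F(\lambda_+,b')<F(\lambda_+,b_Y)$, a contradiction. Thus $j=k-1$.
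\end{proof}

Suppose now that Theorem~\ref{thm:graphon} fails for every $c$. Then there is a sequence of non-standard extremal graphons for which either $m\to\infty$, or $m$ is constant and the distance from $N$ to $\{3,4,\dots\}$ tends to $0$. We pass to subsequences freely. All asymptotic notation refers to this sequence and is uniform over points and indices. We will verify the hypotheses of Lemma~\ref{lem:join}(c), which gives a contradiction.

\subsubsection{Nearly balanced multipartite graphons}\label{sec:multi}

We collect some formulas for a situation that arises twice. Suppose that $\eps:=1-\beta=o(1)$ and that $W$ is $r$-partite with $r=k+1$. Suppose that its parts $V_a$ have measures $n_a=1-\nu_a$ with $\nu_a=o(1)$. Then $\sum\nu_a=\eps$.

Let $B$ be the restriction of $U$ to pairs in different parts and put $b=B1$, so that $\xi=b-\nu_a$ on $V_a$. For a pair $e=\{a,a'\}$ put $\Phi_e=\Phi_{aa'}=\int_{V_a\times V_{a'}}U$. Let $\Phi=\sum_e\Phi_e$, and let $\Sigma=\sum_{e\ne e'}\Phi_e\Phi_{e'}$, summed over ordered pairs. Since $\iint U=N$,
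\begin{equation}\label{eq:Phi}
2\Phi=\eps-\sum_a\nu_a^2,\qquad\text{and also}\qquad \Sigma\ge\Phi\,\big(\Phi-\max_e\Phi_e\big).
\end{equation}

Let $\overline W$ be the step graphon obtained by averaging $W$ over pairs of parts. Denote its eigenvalues by $P+\Delta$ and $-(1-\sigma_i)$ for $1\le i\le k$, where $0\le\Delta\le\lambda-P$. As an $r\times r$ matrix it has trace $0$, and its square has trace $NP-2\Phi+2\sum_{a<a'}\Phi_{aa'}^2/(n_an_{a'})$. Hence
\begin{equation}\label{eq:sigma}
\sum_i\sigma_i=\eps-\Delta,\qquad \sum_i\sigma_i^2=\sum_a\nu_a^2+2\sum_{a<a'}\frac{\Phi_{aa'}^2}{n_an_{a'}}-2N\Delta-\Delta^2 .
\end{equation}

Let $\Pi$ be the projection orthogonal to the functions that are constant on each part. With respect to these functions and their complement,
\[
W=\begin{pmatrix}\overline W&R^*\\R&R'\end{pmatrix},\qquad R'=-\Pi B\Pi,\qquad R1_{V_a}=-g_a,\quad\text{where } g_a=\Pi B1_{V_a}.
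\]
Both $R$ and $R'$ have Hilbert--Schmidt norm at most $\sqrt{2\Phi}=o(1)$. We have $\sum g_a=\Pi\xi$. Since $B\ge0$, we also have $\ip{g_a}{g_{a'}}\ge-\sum_i\Phi_{ia}\Phi_{ia'}/n_i$, with the convention $\Phi_{ii}=0$. Thus
\begin{equation}\label{eq:R}
\tr R^*R=(1+o(1))\sum_a\|g_a\|^2\le(1+o(1))\big(\|\Pi\xi\|^2+\Sigma\big).
\end{equation}

\subsubsection{The case $P^m\to\infty$}\label{sec:A}

In this case $P\to\infty$ if $m$ is constant. We may assume that $P\ge3/2$ holds always or never. Put
\[
\ell=\max(1,\|S\|)\le\sqrt P,\qquad \zeta=(\ell/P)^{m-3}=o(1),\qquad T=\frac S\ell+\frac{\phi\otimes\phi}N,\qquad K=T^{m-1}.
\]
The operator $T$ has norm $1$ and will approximate $U$. With $\Gamma=((\lambda/\ell)^{m-1}-1)/N$ we have $\ell^{1-m}W^{m-1}=K+\Gamma\phi\otimes\phi$. Define
\[
L(u,v)=\ell^{1-m}\big(W^{m-1}(u,v)-\theta\big),\qquad h=\Gamma(1-\phi),\qquad H=\sup h-\inf h,\qquad \eta=\zeta H .
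\]

\begin{lemma}\label{lem:reg}
We have $H=O(1)$ and $N\zeta=o(1)$. If $P\ge3/2$, then $m^2N\zeta=o(1)$. Moreover $\xi=O(\eta)$, $\ell=1+O(\eta)$, $\lambda=P+O(\eta^2/N)$, and $|T-U|\le O(\eta)(U+1/N)$ pointwise. There are numbers $c_1,c_2=O(1)$ such that
\begin{align}
L(u,v)&=K(u,v)-h(u)-h(v)+c_1+O(\eta),\label{eq:L}\\
T^m(u,u)&=2Uh(u)+c_2+O(\eta),\label{eq:V}\\
h(u')-h(u)&\le(1+o(1))\sup_z\big(K(u',z)-K(u,z)\big)\quad\text{if }h(u')>h(u).\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega=\sup\phi-\inf\phi=H/\Gamma$, so that $|\phi-1|\le\omega$. Put $g=W_u-W_v$. Evaluating $Q$ at $(W_u+W_v)/2$ gives $\ip g{W^{m-2}g}\le0$. Hence $\lambda^m(\phi(u)-\phi(v))^2/N\le\ell^{m-2}N$, and so $\omega^2\le4P^{1-m/2}=o(1)$.

If $h(u')>h(u)$, then $\phi(u)>\phi(u')$, so some $z$ has $W(u,z)>W(u',z)$. By~\eqref{eq:E} we get $L(u,z)\le0\le L(u',z)$. This says that $(h(u')-h(u))\phi(z)\le K(u',z)-K(u,z)$, which proves~\eqref{eq:lip}.

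From $d(u)=\lambda\phi(u)+\ip{W_u}{1-\phi}$ we get $|\xi|\le3N\omega$. As $-S_u$ is the projection of $W_u$ orthogonal to $\phi$, we have $\|S_u\|^2\le\|W_u-\phi\|^2=O(1+N\omega)$. By~\eqref{eq:lip},
\[
H=O\big(\sup_u\|T_u\|^2\big)=O\big((1+N\omega)/\ell^2\big).
\]
Since $N/\Gamma=O(\zeta\ell^2)$, it follows that $N\omega=O(\zeta)(1+N\omega)$. Thus $N\omega=O(\zeta)$ and $H=O(1)$.

The operator $W$ is a positive rank-one perturbation of $-U$, so $\|S\|\le\|U\|\le1+\sup\xi$. Hence $\ell=1+o(1)$, $N/\Gamma=O(\zeta)$ and $N\omega=O(\eta)$. The estimates for $\xi$ and $\ell$ follow. The one for $\lambda$ follows from $(\lambda-P)\int\phi=\ip{1-\phi}\xi$, and the one for $T$ follows from its definition. The claims about $N\zeta$ follow from $N\zeta\le2P\zeta=2\ell(\ell/P)^{m-4}$ if $P\ge3/2$, and from $N\le3$ otherwise.

Substituting $\phi=1-h/\Gamma$ gives~\eqref{eq:L} with $c_1=\Gamma-\ell^{1-m}\theta$. We have $c_1=O(1)$ because $L$ takes both a nonnegative and a nonpositive value. Finally, the quantity
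\[
\ell^{1-m}Q(W_u)=-\ell\,T^m(u,u)+\Big(\lambda\Gamma+\frac{\lambda+\ell}N\Big)\phi(u)^2-2(\Gamma-c_1)\Big(\lambda\phi(u)+\frac{\int h-Uh(u)}\Gamma\Big)
\]
does not depend on $u$. After the same substitution the terms $\pm2\lambda h(u)$ cancel, and we obtain~\eqref{eq:V}.
\end{proof}

Let $\tau_i\in[-1,1]$ be the eigenvalues of $T$. We claim that
\begin{equation}\label{eq:tau}
\sum_i\tau_i^2\le N,\qquad \sum_i\tau_i^m\ge k+\beta^m-o(1).
\end{equation}
If $\ell=1$ or $P\ge3/2$, this follows from~\eqref{eq:mu} and Lemma~\ref{lem:reg}. Otherwise $k=2$ and $m\to\infty$. Then~\eqref{eq:mu} shows that one $\mu_i$ equals $\ell$ and the others have squares summing to at most $1/2$, which gives the claim.

In particular $\sum\tau_i^2(1-\tau_i^{m-2})\le\beta-\beta^m+o(1)$. It follows that
\begin{equation}\label{eq:small}
\max_i\tau_i^{m-3}(1-\tau_i)=o(1),\qquad \sum_i\tau_i^{m-1}(1-\tau_i)=o(1).
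\end{equation}
For constant $m$ this holds because $\beta-\beta^m=o(1)$. For $m\to\infty$ we use $\tau^{m-3}(1-\tau)\le(1-\tau^{m-2})/(m-2)$ when $\tau\ge0$. The negative eigenvalues satisfy $\sum(\tau_i^2+|\tau_i|^m)\le1+o(1)$, so each has $|\tau_i|^{m-3}=o(1)$.

Since $K$ is a Gram kernel, $D(u,v)^2=K(u,u)+K(v,v)-2K(u,v)$ defines a pseudometric $D$. Note that $K(u,u)\le\|T_u\|^2\le1+O(\zeta)$. The next lemma says that adjacency is governed by $D$.

\begin{lemma}\label{lem:geom}
There is a number $\kappa$ such that, uniformly in $u$ and $v$,
\[
L(u,v)=\kappa-\tfrac12D(u,v)^2+o(1),\qquad \int U(u,z)D(u,z)^2\,dz=o(1).
\]
\end{lemma}

\begin{proof}
Write $\gamma(u)=K(u,u)$. By~\eqref{eq:small}, $\gamma(u)=T^m(u,u)+o(1)$. By Lemma~\ref{lem:reg}, $\int U(u,z)K(u,z)\,dz=T^m(u,u)+O(\zeta)$. Therefore
\begin{equation}\label{eq:dir}
\iint UD^2=2\sum_i\tau_i^{m-1}(1-\tau_i)+O(N\zeta)=o(1).
\end{equation}
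By~\eqref{eq:lip} we have $|h(u)-h(v)|\le2D(u,v)$, so
\begin{equation}\label{eq:hUh}
|h(u)-Uh(u)|\le2\int U(u,z)D(u,z)\,dz+O(\zeta).
\end{equation}
By~\eqref{eq:dir} the function $h-Uh$ has $L^2$-norm $o(1)$. Hence $Uh-U^2h=o(1)$ uniformly, by the Cauchy--Schwarz inequality. Now~\eqref{eq:V} gives $\gamma=2Uh+c_2+o(1)$, and so $U\gamma=\gamma+o(1)$. Consequently
\[
\int U(u,z)D(u,z)^2\,dz=\gamma(u)+U\gamma(u)-2T^m(u,u)+o(1)=o(1).
\]
Returning to~\eqref{eq:hUh}, we get $h=Uh+o(1)$ uniformly, so $\gamma=2h+c_2+o(1)$. Then~\eqref{eq:L} gives the first formula with $\kappa=c_1+c_2$.
\end{proof}

Choose $\delta=o(1)$ such that every point has at most $\delta$ of its $U$-degree at distance more than $\delta$. Then every ball of radius $\delta$ has measure at least $1-o(1)$. Also $|\xi|\le1/(4N)$ by Lemma~\ref{lem:reg}. The next two lemmas therefore complete this case.

\begin{lemma}
If $\kappa\le o(1)$, then $\Omega$ is a finite disjoint union of light sets.
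\end{lemma}

\begin{proof}
By~\eqref{eq:E} and Lemma~\ref{lem:geom} we may enlarge $\delta=o(1)$ so that $W(u,v)=1$ whenever $D(u,v)>\delta$. Call the classes of the transitive closure of the relation $D\le\delta$ \emph{clusters}. Each cluster is joined and has measure at least $\inf U1=1-O(\zeta)$.

If a set $Z$ has diameter at most $t$, then
\[
|Z|\ge\ip{1_Z}{K1_Z}\ge|Z|\int_Z\gamma-\tfrac12t^2|Z|^2 .
\]
By~\eqref{eq:tau} we have $\int(1-\gamma)\le\beta-\beta^m+o(1)$, and $1-\gamma\ge-O(\zeta)$. So disjoint sets $Z_i$ of diameter at most $t$ satisfy
\begin{equation}\label{eq:mass}
\sum_i\big((1-t^2/2)|Z_i|-1\big)\le\beta-\beta^m+o(1).
\end{equation}
In particular a ball of radius $1/2$ has measure at most $5$. A chain with steps at most $\delta$ that reaches distance $30\delta$ from its start would give seven disjoint balls of radius $\delta$ inside such a ball. Hence clusters have diameter $O(\delta)$. By~\eqref{eq:mass}, any one or two clusters satisfy $\sum(|Z|-1)\le\beta-\beta^m+o(1)$.

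A cluster $Z$ is light if $|Z|\le2\inf U1$. So we are done unless some cluster $Z_0$ has measure above $1.9$. Then all other clusters have measure at most $1.1+o(1)$. By Lemma~\ref{lem:join}(b), all but at most one of them are independent, and so have measure $1+O(\zeta)$. Thus the number $j$ of clusters satisfies $N-j\le\beta-\beta^m+o(1)$. This gives $j\ge k$, and hence $|Z_0|\le1+\beta+O(N\zeta)$. Moreover $0.8\le\beta-\beta^m\le m(1-\beta)$. So $P\ge3/2$ and $N\zeta=o(1/m)$, and $|Z_0|\le2\inf U1$ as well.
\end{proof}

\begin{lemma}
If $\kappa\ge c_0$ for a constant $c_0>0$, then $\Omega$ is a finite disjoint union of light sets.
\end{lemma}

\begin{proof}
\emph{Step 1: $W$ is as in Section~\ref{sec:multi}.} We have $U(u,v)=1$ whenever $D(u,v)^2\le c_0$. If $D(u,v)\le\sqrt{c_0}/2$, then $u$ is $U$-adjacent to the whole $\delta$-ball around $v$. That ball must then meet the $\delta$-ball around $u$, so $D(u,v)\le2\delta$. Hence $D\le\sqrt{c_0}/2$ is an equivalence relation, and its classes $V_1,\dots,V_r$ are independent in $W$.

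Define $B$, $b$ and $\nu_a$ as before. Then $b\le\delta$ and $\nu_a=o(1)$, and
\[
\sum_a|\nu_a|\le2\int|b-\xi|=O\Big(\iint UD^2+N\zeta\Big)=o(1).
\]
Since $W$ is $r$-partite, $N\le r$. So $r=k+1$, $\eps=\sum\nu_a=o(1)$ and $P\ge3/2$. The operator $U-B$ is positive semidefinite, so every $\tau_i$ is at least $-o(1)$. The proof of~\eqref{eq:small} now shows that~\eqref{eq:dir} is $O(1/m)$. Thus $m\eps=O(1)$.

\emph{Step 2: $H=O(m\eps)$.} By Lemma~\ref{lem:reg}, the kernels $T^j$ and $U^j$ differ by $O(m\eta)$ for $2\le j\le m$. Since $\nu_a\ge-O(\eta)$, both $|\nu_a|$ and $b$ are at most $\eps+O(N\eta)$. For $u\in V_a$ we have
\begin{equation}\label{eq:diag}
n_a^{m-1}\le U^m(u,u)\le1+O(m\eta).
\end{equation}
For $u,u'\in V_a$ we have $U_{u'}-U_u\le B_{u'}$, so~\eqref{eq:lip} gives
\begin{equation}\label{eq:lip2}
h(u')-h(u)\le(1+o(1))\,b(u')+O(m\eta).
\end{equation}
Let $h_a$ be the mean of $h$ on $V_a$. On $V_a$ we have $Uh=h_a+O((\eps+N\eta)H)$. Together with~\eqref{eq:V}, \eqref{eq:diag} and~\eqref{eq:lip2}, this gives $H=O(m\eps+mN\zeta H)$. Hence $H=O(m\eps)$ and $\eta=o(\eps/(mN))$. In particular $b=\nu_a+o(\eps/N)$ on $V_a$, $2\Phi=(1+o(1))\eps$, and $\Delta=o(\eps^2)$.

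\emph{Step 3: $\Sigma=o(\eps^2)$.} We have $n_a\nu_a=\sum_{e\ni a}\Phi_e+o(\eps/N)$. So~\eqref{eq:sigma} gives
\begin{equation}\label{eq:s2}
\sum_i\sigma_i^2\le4\sum_e\Phi_e^2+\Sigma+o(\eps^2)=\eps^2-3\Sigma+o(\eps^2).
\end{equation}
By interlacing, the $k$ largest $\mu_i$, suitably ordered, satisfy $1-\sigma_i\le\mu_i\le\ell$. By~\eqref{eq:mu} the other $\mu_i$ have squares summing to at most $\eps$.

In the positive semidefinite order, $-W\preceq(-\overline W+2R^*R)\oplus(-R'+\frac12I)$. The $k$ largest eigenvalues on the right come from the first summand. Hence, by~\eqref{eq:R},
\[
\sum_{i\le k}\big(\mu_i-(1-\sigma_i)\big)\le2\tr R^*R\le2\Sigma+o(\eps^2).
\]
Put $F(\sigma)=(1-\sigma)^m-1+m\sigma$. Then~\eqref{eq:mu} and~\eqref{eq:sigma} give
\[
F(\eps)-\sum_iF(\sigma_i)\le2m\Sigma+o(m\eps^2).
\]

We bound the left side from below. Since $\sigma_i\ge-O(\eta)$, the negative $\sigma_i$ contribute $o(\eps^2)$, and the positive ones have sum $\eps'=(1+o(1))\eps$. Let $A_0=\binom m2(1-\eps')^{m-2}$. The function $F(\sigma)-A_0\sigma^2$ is convex on $[0,\eps']$ and vanishes at $0$, so it is superadditive. With~\eqref{eq:s2} this gives
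\[
F(\eps)-\sum_iF(\sigma_i)\ge3A_0\Sigma-o(m^2\eps^2).
\]
As $m\ge5$, $\eps=o(1)$ and $m\eps=O(1)$, the number $3A_0-2m$ is at least a positive constant times $m^2$. Thus $\Sigma=o(\eps^2)$.

\emph{Step 4: only one pair of parts is incomplete.} By~\eqref{eq:Phi} we may label the parts so that $\Phi_{12}$, $\nu_1$ and $\nu_2$ are $(\frac12+o(1))\eps$, while $\nu_a=o(\eps)$ for $a\ge3$.

Let $u\in V_a$ and $v\in V_{a'}$ with $a\ne a'$. Splitting walks according to whether their last inner point lies in $V_a$, we get
\begin{equation}\label{eq:Kcross}
K(u,v)\le(1+o(1))\,b(v)+O(m|\nu_a|)+o(\eps).
\end{equation}
Now let $a\ge3$. By~\eqref{eq:V} and~\eqref{eq:diag}, $h_a\ge h_i-o(m\eps)$ for every $i$, and the same holds for $h_{a'}$ if $a'\ge3$. Hence $h_a+h_{a'}\ge h_1+h_2-o(m\eps)$. Averaging~\eqref{eq:lip2} over $u'$ gives $h(u)\ge h_a-o(\eps)$ and $h(v)\ge h_{a'}-\eps/2-o(\eps)$. So~\eqref{eq:L} and~\eqref{eq:Kcross} yield
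\[
L(u,v)\le\eps-(h_1+h_2-c_1)+o(m\eps).
\]

Counting walks with exactly one step between parts gives
\[
\int_{V_1\times V_2}U^{m-1}\ge(m-1)\Phi_{12}(1-\eps)^{m-2}.
\]
On $V_1\times V_2$ we have $K=O(m\eps)$ by~\eqref{eq:Kcross}, and $W(\cdot,\cdot)L(\cdot,\cdot)\le0$ by~\eqref{eq:E}. Averaging~\eqref{eq:L} over $V_1\times V_2$ with weight $W$ therefore gives
\[
h_1+h_2-c_1\ge\tfrac12(m-1)(1-\eps)^{m-2}\eps-o(m\eps).
\]
Since $m\ge5$, $\eps=o(1)$ and $m\eps=O(1)$, we conclude that $L(u,v)<0$, so $W(u,v)=1$. Thus $V_1\cup V_2,V_3,\dots,V_r$ are light.
\end{proof}

\subsubsection{The case $P^m=O(1)$}\label{sec:B}

There are two possibilities. Either $m$ is constant and $N$ tends to an integer $r\ge3$, or $m\to\infty$, $k=2$ and $\beta=O(1/m)$. In the second we put $r=2$. Given a partition $V_1,\dots,V_r$ of $\Omega$, let $W_0$ be the complete $r$-partite graphon with these parts. For $f:\Omega\to[0,1]$ let $t_a$ be the mean of $f$ on $V_a$, and let $s=\sum t_a$.

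\begin{lemma}\label{lem:model}
There is a partition with $|V_a|=1+o(1)$ and $\|W-W_0\|_1=o(1)$, and there are bounded numbers $\alpha>1$ and $\theta'$, such that a positive multiple of $Q(f)$ equals
\[
\alpha s^2-\sum_at_a^2-2\theta's+o(\alpha-1),
\]
uniformly in $f$. Moreover, there are numbers $\theta_{\rm in}\ge\theta_{\rm out}+\frac12$ such that $\ip{1-1_{V_a}}{W^{m-3}(1-1_{V_{a'}})}$ equals $\theta_{\rm in}+o(1)$ for $a=a'$ and $\theta_{\rm out}+o(1)$ for $a\ne a'$. Also $\|W^{m-3}\|=O(1)$.
\end{lemma}

\begin{proof}
Let $r\ge3$. By~\eqref{eq:ub}, compactness and Theorem~\ref{thm:IKY}, $W$ converges to the balanced complete $r$-partite graphon. This gives the partition. The kernel $W^{m-1}$ is bounded, so $\theta=O(1)$ by~\eqref{eq:E}. The claims follow by replacing $W$ with $W_0$. Here $\alpha=((r-1)^{m-2}+1)/r\ge3$ and $\theta_{\rm in}-\theta_{\rm out}=1$.

Let $r=2$, and let $\mu=\max\mu_i$. By~\eqref{eq:mu}, $\mu^{m-2}\ge1/P$ and $\mu^2\le P$. Hence $\lambda$ and $\mu$ are $1+O(\beta)$, we have $\lambda-\mu\ge\beta/2$, and the other $\mu_i$ have squares summing to $O(\beta)$. In particular $\lambda^m$ and $\theta$ are bounded, and $\tr W^3=O(\beta)$.

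For $f=W_u$, the average over $u$ of $\ip f{Wf}+\ip{1-f}{W(1-f)}$ equals
\[
\tfrac2N\Big(\tr W^3-\int d^2\Big)+NP\le\tfrac2N\tr W^3=O(\beta).
\]
Indicator functions are weakly dense among $[0,1]$-valued functions. So some partition $V_1,V_2$ has total inner edge weight $O(\beta)$. Since $\iint W\ge N^2/2$, we get $\|W-W_0\|_1=O(\beta)$ and $(|V_1|-|V_2|)^2=O(\beta)$.

The unit eigenfunctions of $W$ for $\lambda$ and $-\mu$ are therefore within $o(1)$ of $(1_{V_1}\pm1_{V_2})/\sqrt2$. This gives the second assertion, with $\theta_{\rm in},\theta_{\rm out}=\frac12(\lambda^{m-3}\pm\mu^{m-3})$. For the first, the spectral decomposition gives
\[
\mu^{5-m}\ip f{W^{m-2}f}=\ip f{W^3f}+\lambda^3\big((\lambda/\mu)^{m-5}-1\big)\frac{\ip f\phi^2}N+O(\beta^{3/2}).
\]
Here $\ip f{W^3f}=\ip f{W_0^3f}+O(\beta)=s^2-t_1^2-t_2^2+O(\beta)$ and $\ip f\phi^2/N=s^2/2+o(1)$. Put $\alpha=1+\frac12\lambda^3((\lambda/\mu)^{m-5}-1)$. Then $\beta=o(\alpha-1)$, because $\lambda-\mu\ge\beta/2$ and $m\to\infty$.

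So $\mu^{5-m}Q(f)$ has the required form, apart from a term $\theta''(t_1-t_2)$ coming from $\ip f1$. Some row has $(t_1,t_2)=(0,1)+O(\beta)$ and another has $(1,0)+O(\beta)$. They have the same value of $Q$, so $\theta''=o(\alpha-1)$.
\end{proof}

For given $s$, the maximum of $\sum t_a^2$ is $\psi(s)=\lfloor s\rfloor+(s-\lfloor s\rfloor)^2$, and $s^2-\psi(s)$ is convex. So $\alpha s^2-\psi(s)-2\theta's$ is $(\alpha-1)s^2$ plus a convex function. Let $s_0$ be its minimizer on $[0,r]$. Every row minimizes $Q$, so every row has $s=s_0+o(1)$ and $\sum t_a^2=\psi(s)-o(1)$. The average degree shows that $s_0=r-1+o(1)$. Hence every row is within $o(1)$ in $L^1$ of some $1-1_{V_a}$. In particular $\xi=o(1)$.

Move each point to the corresponding part. This changes the partition on a set of measure $o(1)$. Now $W^{m-1}$ equals $\theta_{\rm in}+o(1)$ inside the parts and $\theta_{\rm out}+o(1)$ between them. If $\theta\ge\theta_{\rm out}+\frac14$, then all parts are light by~\eqref{eq:E}, and we are done. Otherwise~\eqref{eq:E} shows that $W$ is $r$-partite. Then $N<r$, so $r=k+1\ge3$ and $m$ is constant, and we are in the setting of Section~\ref{sec:multi}. By the next lemma at most one pair of parts is incomplete. That pair and the other parts are light sets, which finishes the proof of Theorem~\ref{thm:graphon}.

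\begin{lemma}
In the setting of Section~\ref{sec:multi}, with $m$ and $r$ constant, we have $\Sigma=0$.
\end{lemma}

\begin{proof}
We first compare $W$ with $\overline W$. Put $\alpha=(k^{m-2}+1)/r>1$. Expanding the block form of $W$ gives
\begin{align*}
\tr W^m-\tr\overline W^m-\tr R'^m&=m\tr\big(\overline W^{m-2}R^*R\big)+o(\tr R^*R)\\
&=m\alpha\|\Pi\xi\|^2-(m+o(1))\sum_a\|g_a\|^2\ \ge\ -(m+o(1))\Sigma,
\end{align*}
where the last step uses~\eqref{eq:R}.

Split $R'$ into its blocks $R'_e$, one for each pair $e$ of parts. The block $R'_e$ has Hilbert--Schmidt norm at most $\sqrt{2\Phi_e}$. A product of $m$ blocks has trace zero unless the pairs form a closed walk of odd length, which uses at least three different pairs. Hence $|\tr R'^m|=O\big(\Phi^{3/2}(\Phi-\max\Phi_e)\big)=o(\Sigma)$ by~\eqref{eq:Phi}. Thus
\begin{equation}\label{eq:avg}
\tr W^m\ge\tr\overline W^m-(m+o(1))\Sigma .
\end{equation}

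Next we expand $\tr\overline W^m$. Let $1_e\in\mathbb R^r$ be the indicator vector of $e$, let $\chi=\sum\Phi_e1_e$, and let $\varrho=\|\nu\|+\Phi=o(1)$. The degrees of $\overline W$ are $P-(\chi_a-\nu_a)+O(\varrho^2)$. Second-order perturbation of the top eigenvalue gives $\Delta=\|\chi-\nu\|^2/r^2+O(\varrho^3)$. By~\eqref{eq:sigma},
\begin{equation}\label{eq:exp}
\tr\overline W^m=P^m-k+m\eps+A\|\chi-\nu\|^2-\binom m2\Big(\|\nu\|^2+2\sum_e\Phi_e^2\Big)+O(\varrho^3),
\end{equation}
where $A=m\big(k^{m-1}-1+(m-1)r\big)/r^2$. The inequality $A>\binom m2$ is equivalent to $k^{m-1}-1>\frac{m-1}2(k^2-1)$, which holds for $m\ge5$ and $k\ge2$. As $\Phi\le\eps/2$, comparing~\eqref{eq:avg} and~\eqref{eq:exp} with~\eqref{eq:ub} gives $\nu=O(\eps)$.

Write $\nu=\eps z$ and $\Phi_e=\Phi\pi_e$. Then $z$ is bounded, $\sum z_a=1$, $\pi$ is a probability vector, and $2\Phi=\eps-\eps^2\|z\|^2$. Conversely, for small $\eps$, any such $(z,\pi)$ defines an $r$-partite step graphon with the same $N$ and $p$. Its $m$-th trace $F(z,\pi)$ is a smooth function of $(\eps,z,\pi)$. By~\eqref{eq:exp},
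\[
F(z,\pi)=P^m-k+m\eps+\eps^2\Big(A\big\|\tfrac12\textstyle\sum_e\pi_e1_e-z\big\|^2-\displaystyle\binom m2\big(\|z\|^2+\tfrac12\|\pi\|^2\big)\Big)+\eps^3F_3(\eps,z,\pi),
\]
with $F_3$ smooth.

Let $\pi^e$ be the probability vector concentrated on $e$, and let $z^e=z+\frac12\big(1_e-\sum_{e'}\pi_{e'}1_{e'}\big)$. Then $(z,\pi)=\sum\pi_e(z^e,\pi^e)$, and the term containing $A$ has the same value at all these points. Put $\upsilon=1-\|\pi\|^2$. Distinct pairs satisfy $\|1_e-1_{e'}\|^2\ge2$, so $\sum\pi_e\|z^e\|^2\ge\|z\|^2+\upsilon/4$. The mean square distance from $(z^e,\pi^e)$ to $(z,\pi)$ is $O(\upsilon)$. Applying Taylor's theorem to $F_3$, we get
\[
\sum_e\pi_eF(z^e,\pi^e)\le F(z,\pi)-\Big(\tfrac34\tbinom m2-o(1)\Big)\eps^2\upsilon .
\]
We have $\Sigma=\Phi^2\upsilon\le\eps^2\upsilon/4$. So~\eqref{eq:avg} gives
\[
\tr W^m\ge\sum_e\pi_eF(z^e,\pi^e)+\Big(3\tbinom m2-m-o(1)\Big)\Sigma .
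\]
Since $W$ is extremal, $\Sigma=0$.
\end{proof}

\section{Stability}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose that the statement fails for some $\delta$, and take counterexamples $G$ with $\varepsilon\to0$. A subsequence converges to an extremal graphon $W$. By Theorem~\ref{thm:graphon}, $W$ is standard, and its parameters $(x,y,\rho)$ attain $f_m(p)$.

Represent $W$ on $[0,1]$ with intervals as parts. The graphs can be labeled so that they converge to $W$ in the cut norm~\cite{Lov}. This gives partitions $X_1,\dots,X_{k-1},Y$ of $V(G)$ with $|X_i|=\lfloor xn\rfloor$. Each $X_i$ spans $o(n^2)$ edges, and $o(n^2)$ pairs between different parts are non-edges.

The graphs $G[Y]$ converge to $W[Y]$. So they have $o(n^m)$ copies of $C_m$, and all but $o(n)$ of their vertices have degree $(\rho y+o(1))n$. By the graph removal lemma, deleting $o(n^2)$ edges makes $G[Y]$ free of $C_m$, and this preserves the degree property. Thus $o(n^2)$ changes give a graph of the required form, a contradiction.
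\end{proof}

\section{Remarks on the remaining densities}\label{sec:rem}

We have not proved the full conjecture of~\cite{BDLP}, and our argument gives no explicit value of $c$. What remains open concerns finitely many odd lengths $m$, including $m=5$, at densities for which $1/(1-p)$ is further than $c$ from $\{3,4,\dots\}$.

Lemmas~\ref{lem:kkt} and~\ref{lem:join} hold for all odd $m\ge5$ and all non-Tur\'an densities $p\in(1/2,1)$. The missing step is to verify the hypotheses of Lemma~\ref{lem:join}(c). Our method needs the sum in~\eqref{eq:small} to be small. For the regular standard graphon this sum contains the term $\beta^{m-1}(1-\beta)$, which does not tend to zero when $m$ and $\beta$ are fixed. For fixed $m$ and $p\to1/2$ there is a different obstacle: in Lemma~\ref{lem:model} the number $\alpha-1$ is then no larger in order than the error terms. We expect that $d_{C_m}(p)=f_m(p)$ for all odd $m\ge5$ and all $p\in(1/2,1)$.

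\begin{thebibliography}{99}
\bibitem{BDLP} P.~Bennett, A.~Dudek, B.~Lidick\'y and O.~Pikhurko, Minimizing the number of 5-cycles in graphs with given edge-density, \emph{Combin. Probab. Comput.} 29 (2020), 44--67; arXiv:1803.00165.
\bibitem{BR} G.~R.~Blakley and P.~Roy, A H\"older type inequality for symmetric matrices with nonnegative entries, \emph{Proc. Amer. Math. Soc.} 16 (1965), 1244--1245.
\bibitem{Goo} A.~W.~Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.
\bibitem{IKY} S.~Im, T.~Kim and H.~Yang, Goodman-type lower bounds for odd cycles I: The dense regime, arXiv:2610.18277 (2026).
\bibitem{Kim} T.~Kim, Goodman-type lower bounds for graph homomorphism densities, arXiv:2611.17885 (2026).
\bibitem{KBLY} T.~Kim, J.~Baek, J.~Lee and H.~Yang, Implicit neural representations for variational problems on graphons, arXiv:2610.32147 (2026).
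\bibitem{Lov} L.~Lov\'asz, \emph{Large Networks and Graph Limits}, Amer. Math. Soc., 2012.
\bibitem{LS} L.~Lov\'asz and M.~Simonovits, On the number of complete subgraphs of a graph II, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 459--495.
\bibitem{MM} J.~W.~Moon and L.~Moser, On a problem of Tur\'an, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 283--286.
\bibitem{Nik} V.~Nikiforov, The number of cliques in graphs of given order and size, \emph{Trans. Amer. Math. Soc.} 363 (2011), 1599--1618.
\bibitem{Raz07} A.~A.~Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.
\bibitem{Raz08} A.~A.~Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008), 603--618.
\bibitem{Rei} C.~Reiher, The clique density theorem, \emph{Ann. of Math.} 184 (2016), 683--707.
\end{thebibliography}

\end{document}
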